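# A short proof of the Kneser–Poulsen conjecture for $d+5$ balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arman, Bondarenko, Prymak and Radchenko recently proved the Kneser–Poulsen inequalities for unions and intersections of at most $d+5$ balls in $\mathbb R^d$. We give a much shorter proof. One elementary identity replaces their three convexity lemmas, and dimension three no longer needs its own argument.

## 1. Introduction

Write $B(p,r)$ for the closed ball with center $p$ and radius $r$.

**Theorem** ([1, Theorem 1.1]). *Let $d\ge3$ and $N\le d+5$. Let $P=(p_1,\dots,p_N)$ and $Q=(q_1,\dots,q_N)$ be configurations in $\mathbb R^d$ with $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. Then, for all $r_1,\dots,r_N\ge0$,*
$$
\operatorname{vol}\bigcup_i B(q_i,r_i)\le\operatorname{vol}\bigcup_i B(p_i,r_i),
\qquad
\operatorname{vol}\bigcap_i B(q_i,r_i)\ge\operatorname{vol}\bigcap_i B(p_i,r_i).
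$$

The conjecture that these inequalities hold for every $N$ goes back to Poulsen [7] and Kneser [6]. Gromov [5] proved the intersection inequality for $N\le d+1$. Csikós [3] treated continuous contractions by a first variation formula. Bezdek and Connelly [2] settled the plane and the case $N\le d+3$, and Wu and Peng [8] settled $N\le d+4$. The bound $d+5$ of Arman, Bondarenko, Prymak and Radchenko [1] is the best known, and to our knowledge theirs is the only previous proof.

That proof shows that the terms of Csikós's formula, integrated along a motion in $\mathbb R^{d+4}$, are convex in a common increment of the squared radii. It has two branches.

- For $d\ge4$ it needs a planar lemma [1, Lemma 5.1 and Appendix A]. The lemma is proved by passing to an auxiliary level function in boundary charts, finding a normal form for that function, and establishing third-derivative inequalities and a discriminant estimate.
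- For $d=3$ it distinguishes cases by the signs of an affine dependence among the centers, and uses two further convexity lemmas [1, Section 6, Lemmas 4.1 and 6.1].

**What is new.** We replace both branches by one argument, based on two observations.

1. On a chord of a sublevel set, the second derivative we need has an exact expression, identity (2) below. It is nonnegative as soon as one explicit function is convex. In our case that function is a maximum of convex functions.
2. In dimension three, the motion leaves one coordinate of $\mathbb R^7$ unused. Scaling it by $\sqrt{t(1-t)}$ turns this case into an instance of the general one, because $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$.

**What is borrowed.** Lifting and differentiating in the squared radii comes from [2]; higher derivatives were used in [4] and [8]. From [1] we keep the diagonal motion, the integration in time, the regularization, and the slicing into planes and chords. The factorization (1) was suggested by that of a particular cubic in [1, Lemma 6.1].

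The only result we quote is Csikós's formula, stated in Section 4. The results of [1] on uniform contractions are independent of the theorem above and are not discussed here.

## 2. An identity on a chord

**Lemma 1.** *Let $I$ be an open interval containing $0$. Let $F:I\to\mathbb R$ be smooth, with $F''>0$, $F'(0)=0$, and $F\to\infty$ at both ends of $I$. Let $w\ge0$ be a $C^1$ function on $I$. For $s>F(0)$, let $a<0<b$ be the solutions of $F=s$, and define the smooth positive function $D$ by*
$$
F(x)-s=(x-a)(x-b)D(x). \tag{1}
$$
*If $f=w/D^2$ is convex for each such $s$, then*
$$
J(s)=\int_{\{F<s\}}|x|\,w(x)\,dx
$$
*is convex on $\mathbb R$.*

*Proof.* For $s>F(0)$ we have $J=\int_0^a xw\,dx+\int_0^b xw\,dx$, and each root $x\in\{a,b\}$ satisfies $dx/ds=1/F'(x)$. Hence
$$
J'(s)=\sum_{x=a,b}\frac{xw}{F'},
\qquad
J''(s)=\sum_{x=a,b}\frac{(xw)'F'-xwF''}{(F')^3}.
$$
Now fix $s$. At either root, (1) gives $F'=\lambda D$ and $F''=2D+2\lambda D'$, where $\lambda=b-a$ at $b$ and $\lambda=a-b$ at $a$. Substitute these and $w=fD^2$. The terms containing $D'$ cancel, and the summand of $J''$ becomes
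$$
\frac{(xf)'}{\lambda^2}-\frac{2xf}{\lambda^3}.
$$
Adding the two summands gives
$$
(b-a)^2J''(s)=b\,\bigl(f'(b)-\kappa\bigr)+|a|\,\bigl(\kappa-f'(a)\bigr),
\qquad
\kappa=\frac{f(b)-f(a)}{b-a}. \tag{2}
$$
Since $f$ is convex, $f'(a)\le\kappa\le f'(b)$, so $J''(s)\ge0$. Finally, $J$ is continuous and nondecreasing and vanishes for $s\le F(0)$. It is therefore convex on all of $\mathbb R$. ∎

## 3. A convexity statement

From now on $0<t<1$, $\beta=t(1-t)$, and $\rho_+=\max(\rho,0)$. A *denominator* is an affine function $l(t)$ that is positive on $(0,1)$. A function of $(t,u)\in(0,1)\times\mathbb R^k$ is *admissible* if it is a finite sum of terms
$$
Y(t,u)^2/l(t),
$$
with $Y$ affine and $l$ a denominator. Each term is convex, since $Y^2/l=\max_{c\in\mathbb R}(2cY-c^2l)$. Affine substitutions that keep the variable $t$ preserve admissibility.

**Proposition 2.** *Let $\nu\ge0$ and $m\ge3+\nu/2$ be integers, let $l_1,\dots,l_\nu$ be denominators, and put*
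$$
\mu(t)=\frac1{\beta^2\sqrt{l_1\cdots l_\nu}}. \tag{3}
$$
*Let $F$ be admissible on $(0,1)\times\mathbb R^{m+1}$, with $\int_{\{F<s\}}\mu\,dt\,du<\infty$ for all $s$. Let $g_1,\dots,g_{m+1}$ be any affine functions of $(t,u)$. Then*
$$
H(s)=\int_{\{F<s,\ g_1\ge0,\ \dots,\ g_{m+1}\ge0\}}\mu(t)\,dt\,du
$$
*is convex on $\mathbb R$.*

*Proof.* The convexity inequality for $[0,\infty]$-valued functions is preserved by pointwise limits and by integration against a positive measure. We use this to reduce to Lemma 1.

*Reduction to a plane.* Replace each $g_k$ by $g_k+\varepsilon+\varepsilon^2u_k$. As $\varepsilon\downarrow0$, the indicator of the new region converges pointwise to that of the old one, so the integrals converge by dominated convergence. The new matrix $\partial g/\partial u$ is the old one plus $\varepsilon^2$ times the identity, so it is invertible for small $\varepsilon>0$.

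We may therefore take $(t,g)$ as coordinates, with constant Jacobian, and assume $g_k=u_k$. In polar coordinates $u=\rho\omega$, the function $H$ is then an integral, over unit vectors $\omega$ in the positive orthant, of the functions
$$
s\longmapsto\int_{\{F<s\}}\rho_+^m\,\mu(t)\,dt\,d\rho. \tag{4}
$$
Here $F=F(t,\rho\omega)$ is admissible on the strip $(0,1)\times\mathbb R$. It suffices to prove that (4) is convex.

*Reduction to a line.* Add to $F$ the admissible function $\varepsilon\bigl(\frac1t+\frac1{1-t}+\rho^2\bigr)$. Monotone convergence recovers (4) as $\varepsilon\downarrow0$. So we may assume that $F$ has positive definite Hessian and that the sets $\{F\le s\}$ are compact in the open strip.

Take polar coordinates about the minimum point of $F$, with signed radius $x$ and area element $|x|\,dx\,d\theta$, $0\le\theta<\pi$. On each line through that point, $t$ and $\rho$ are affine in $x$. The line contributes the function $J$ of Lemma 1, with $w=\rho_+^m\mu$. It remains to check that $w/D^2$ is convex in $x$.

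*Convexity of $w/D^2$.* From each term $Y^2/l$ of $F$, subtract the affine function of $x$ that agrees with it at $a$ and $b$. The difference is a polynomial of degree at most two divided by $l$, and it vanishes at $a$ and $b$. So it equals $c\,(x-a)(x-b)/l$ for a constant $c$, and $c\ge0$ because $Y^2/l$ is convex. The subtracted functions add up to the constant $s$. Hence
$$
D=\sum\frac cl,\qquad c\ge0,
$$
where the sum runs over the terms of $F$. Every denominator satisfies
$$
\frac{d^2}{dt^2}\,\frac{\beta}{l}=-\frac{2\,l(0)\,l(1)}{l^3}\le0,
$$
so $\beta D$ is concave. Put
$$
G=\Bigl((\beta D)^2\sqrt{l_1\cdots l_\nu}\Bigr)^{1/(m-1)}.
$$
Since $2+\nu/2\le m-1$, this is a weighted geometric mean of the positive concave functions $\beta D,l_1,\dots,l_\nu,1$. Thus $G$ is concave, and
$$
\frac w{D^2}=\frac{\rho_+^m}{G^{m-1}}
=\max_{\xi\ge0}\bigl(m\xi^{m-1}\rho-(m-1)\xi^mG\bigr)
$$
is a maximum of convex functions. ∎

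## 4. Proof of the theorem

Put $n=d+4$. We treat both inequalities at once, with $\sigma=1$ for unions and $\sigma=-1$ for intersections.

**Csikós's formula** ([3] for unions; [2, Theorem 2] for both cases). *Let $z_1(t),\dots,z_N(t)$ move smoothly in $\mathbb R^n$, always distinct and with no three collinear. Fix $s>0$. Let $V(t)$ be the volume of the union (if $\sigma=1$) or intersection (if $\sigma=-1$) of the balls with centers $z_i(t)$ and squared radii $r_i^2+s$. Put*
$$
\delta_{ij}(t)=|z_i(t)-z_j(t)|,\qquad \phi_i(x)=|x-z_i(t)|^2-r_i^2,
$$
*and let $W_{ij}(t,s)$ be the $(n-1)$-dimensional volume of the wall*
$$
\{x:\ \phi_i=\phi_j\le s,\ \ \sigma(\phi_k-\phi_i)\ge0\text{ for all }k\ne i,j\}. \tag{5}
$$
*Then $V$ is differentiable and $\sigma V'=\sum_{i<j}\delta_{ij}'\,W_{ij}$.*

### Step 1. Reduction to convexity in dimension $n$

By repeating a ball, assume $N=n+1$. All volumes depend continuously on the centers and radii. After replacing $Q$ by $(1-\eta)Q$ with $\eta>0$ small, every pair has $|q_i-q_j|<|p_i-p_j|$ or $q_i=q_j$. The hypothesis then survives small perturbations of $P$. So we may assume that the $p_i$ are distinct and that no three are collinear. Translate so that $p_1=q_1=0$.

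Regard $\mathbb R^d$ as a subspace of $\mathbb R^n$. For $k\in\{d,n\}$, let $V_k(P,s)$ be the volume of the union or intersection of the balls $\{x\in\mathbb R^k:|x-p_i|^2\le r_i^2+s\}$. Put
$$
\Gamma_k(s)=\sigma\bigl(V_k(P,s)-V_k(Q,s)\bigr).
$$
We must show that $\Gamma_d(0)\ge0$. The function $\Gamma_d$ is continuous and vanishes for sufficiently negative $s$. Slicing parallel to $\mathbb R^d$ gives
$$
\Gamma_n(s)=\int_{\mathbb R^4}\Gamma_d(s-|v|^2)\,dv
=\pi^2\int_{-\infty}^s(s-\tau)\,\Gamma_d(\tau)\,d\tau.
$$
Thus $\Gamma_n''=\pi^2\Gamma_d$, and it suffices to prove that $\Gamma_n$ is convex on $(0,\infty)$.

### Step 2. The motion

We construct points $e_i\in\mathbb R^n$, with $e_1=0$, and matrices $S_t=\operatorname{diag}\bigl(\sqrt{l_1(t)},\dots,\sqrt{l_n(t)}\bigr)$ such that the motion $z_i(t)=S_te_i$ satisfies
$$
\delta_{ij}(t)^2=(1-t)|p_i-p_j|^2+t|q_i-q_j|^2, \tag{6}
$$
and such that $\mu(t)=1/\det S_t$ has the form (3), with $\nu=\max(d-4,0)$.

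If $d=3$, take
$$
e_i=(p_i,q_i,0),\qquad (l_1,\dots,l_7)=(1-t,\,1-t,\,1-t,\,t,\,t,\,t,\,\beta).
$$
Then (6) holds and $\det S_t=\beta^2$.

If $d\ge4$, then $n\le2d$, so the points $e_i=(p_i,q_i)$ lie in an $n$-dimensional linear subspace of $\mathbb R^d\times\mathbb R^d$. Choose orthonormal coordinates $x_1,\dots,x_n$ on it that diagonalize the form $(p,q)\mapsto|q|^2$. Then
$$
|q|^2=\sum_\alpha\theta_\alpha x_\alpha^2,
\qquad
|p|^2=\sum_\alpha(1-\theta_\alpha)x_\alpha^2,
\qquad 0\le\theta_\alpha\le1.
$$
The denominators $l_\alpha=(1-t)(1-\theta_\alpha)+t\theta_\alpha$ give (6). Both forms have rank at most $d=n-4$, so at least four of the $l_\alpha$ equal $1-t$ and at least four equal $t$. After reordering, $\det S_t=\beta^2\sqrt{l_1\cdots l_{d-4}}$.

In both cases the motion is smooth on $(0,1)$ and extends continuously to $[0,1]$. By (6), it starts at a congruent copy of $P$ and ends at one of $Q$. For $0<t<1$ its points are distinct with no three collinear, because they have the same distances as the points $(\sqrt{1-t}\,p_i,\sqrt t\,q_i)$. Integrating Csikós's formula gives, for $s>0$,
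$$
\Gamma_n(s)=\sum_{i<j}\frac{|p_i-p_j|^2-|q_i-q_j|^2}{2}
\int_0^1\frac{W_{ij}(t,s)}{\delta_{ij}(t)}\,dt. \tag{7}
$$
These integrals are finite, even if the inequalities indexed by $k$ are dropped from (5). Indeed, a wall lies in a hyperplane section of a ball of fixed radius, and $\delta_{ij}(t)\ge\sqrt{1-t}\,|p_i-p_j|$.

The coefficients in (7) are nonnegative. It remains to show that each integral is convex in $s$.

### Step 3. The walls

Fix $i<j$ and substitute $y=S_tx$. By (6), each $|z_k(t)|^2=\delta_{1k}(t)^2$ is affine in $t$. Hence every difference
$$
\phi_k-\phi_i=2\langle y,e_i-e_k\rangle+|z_k(t)|^2-|z_i(t)|^2+r_i^2-r_k^2
$$
is affine in $(t,y)$. Moreover,
$$
F:=|x-z_i(t)|^2=\sum_{\alpha=1}^n\frac{\bigl(y_\alpha-l_\alpha(t)\,e_{i\alpha}\bigr)^2}{l_\alpha(t)}
$$
is admissible. This includes $d=3$, where $e_{i7}=0$ and the last term is
$$
\frac{y_7^2}{\beta}=\frac{y_7^2}{t}+\frac{y_7^2}{1-t}.
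$$

Put $e=e_i-e_j\ne0$. The hyperplane $\phi_i=\phi_j$ is parametrized by
$$
y=c(t)e+u,\qquad u\in e^\perp\cong\mathbb R^{n-1},
$$
with $c$ affine. In the variables $(t,u)$, the function $F$ is admissible. The functions $\sigma(\phi_k-\phi_i)$, $k\ne i,j$, are affine, and there are $N-2=n-1$ of them. Call them $g_1,\dots,g_{n-1}$.

The map $S_t$ sends the slab $0\le\langle x,S_te\rangle\le1$, of width $1/\delta_{ij}$, onto the slab $0\le\langle y,e\rangle\le1$, of width $1/|e|$. It therefore multiplies $(n-1)$-dimensional volume on the hyperplane $\phi_i=\phi_j$ by $|e|\det S_t/\delta_{ij}$. Since a sphere meets a hyperplane in a set of zero $(n-1)$-dimensional volume, we obtain
$$
\int_0^1\frac{W_{ij}(t,s)}{\delta_{ij}(t)}\,dt
=\frac1{|e|}\int_{\{F<r_i^2+s,\ g_1\ge0,\ \dots,\ g_{n-1}\ge0\}}\mu(t)\,dt\,du.
$$

Apply Proposition 2 with $m=n-2=d+2$ and $\nu=\max(d-4,0)$. We have $m\ge3+\nu/2$, and the finiteness hypothesis was checked after (7). So each integral in (7) is convex in $s$, and $\Gamma_n$ is convex on $(0,\infty)$. By Step 1, $\Gamma_d(0)\ge0$, which proves both inequalities. ∎

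## References

[1] A. Arman, A. Bondarenko, A. Prymak and D. Radchenko, *The Kneser–Poulsen conjecture for $d+5$ balls and uniform contractions*, arXiv:2611.41086 (2026).

[2] K. Bezdek and R. Connelly, *Pushing disks apart—the Kneser–Poulsen conjecture in the plane*, J. Reine Angew. Math. **553** (2002), 221–236.

[3] B. Csikós, *On the volume of the union of balls*, Discrete Comput. Geom. **20** (1998), 449–461.

[4] I. Gorbovickis, *Kneser–Poulsen conjecture for a small number of intersections*, Contrib. Discrete Math. **9** (2014), no. 1, 1–10.

[5] M. Gromov, *Monotonicity of the volume of intersection of balls*, in: Geometrical Aspects of Functional Analysis, Lecture Notes in Math. **1267**, Springer, 1987, 1–4.

[6] M. Kneser, *Einige Bemerkungen über das Minkowskische Flächenmass*, Arch. Math. **6** (1955), 382–390.

[7] E. T. Poulsen, *Problem 10*, Math. Scand. **2** (1954), 346.

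[8] P. Wu and Q. Peng, *The Kneser–Poulsen volume inequalities for $d+4$ balls*, arXiv:2612.00056 (2026).
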